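\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\operatorname}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ga}{\mathbf{G}_a}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}

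\numberwithin{equation}{section}

\title[The splitting problem for quotients $G/H$]
{Undecidability of the splitting problem\\ for quotients $G/H$ in supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By a theorem of Masuoka and Takahashi \cite{MT}, the quotient $\G/\H$ of an affine algebraic supergroup by a closed sub-supergroup is locally split. The splitting problem asks when it is globally split. We prove that in characteristic zero no algorithm answers this question, even for a fixed $\G$ and for quotients of odd dimension two. In fact, every recursively enumerable set of natural numbers is the split locus of an algebraic one-parameter family of such quotients. The same holds for projectedness, and for complex homogeneous supermanifolds. We also obtain a quotient which splits analytically but not algebraically, and a ring of invariants with a finitely generated ideal whose membership problem is undecidable.
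\end{abstract}

\maketitle

\noindent
{\sc Key Words:}
affine algebraic supergroup, homogeneous supermanifold, splitting problem, Hilbert's tenth problem, Hilbert's fourteenth problem

\medskip
\noindent
{\sc Mathematics Subject Classification (2020):}
14M30, 14L15, 32C11, 13A50, 03D35

\section{Introduction}\label{sec:introduction}

The ground field $\Bbbk$ has characteristic zero everywhere below. We write $\NN=\{0,1,2,\dots\}$, and $\QQ$, $\CC$ for the rational and the complex numbers. Blackboard capitals are reserved for super-objects.

\subsection{The splitting problem}\label{intro1}
Let $\G$ be an affine algebraic supergroup and $\H$ a closed sub-supergroup, with associated algebraic groups $G\supset H$. Masuoka and Zubkov \cite{MZ} (2011) proved that the faisceau $\G\tilde{/}\H$ is represented by a superscheme $\G/\H$. Masuoka and Takahashi \cite[Theorem 4.12, Remark 4.13]{MT} then showed that over each affine open subset of $G/H$, its structure sheaf is the exterior algebra on a vector bundle. When such a description holds globally, $\G/\H$ is called \emph{split}. This can fail, as Manin \cite{Manin} showed for the super-Grassmannian $\op{Gr}(1|1,2|2)$.

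How can one tell from the pair $\G\supset\H$ whether $\G/\H$ is split? For complex Lie supergroups this question is the subject of Vishnyakova's article \cite{V2} (2015). Sufficient conditions are given in \cite{V1}, \cite{V2} and \cite[Proposition 4.19]{MT}. The general obstruction theory, due to Green \cite{Green} and Koszul \cite{Koszul} and recently extended by Corr\^ea and Noja \cite{CN}, expresses splitting as the vanishing of cohomology classes. It leaves the task of deciding whether they vanish. Since $\G/\H$ is given by finitely many group-theoretic data, one may hope for a criterion that can be checked on those data.

\subsection{Main result and consequences}\label{intro2}
We prove that no such criterion exists. Let $S\subset\NN$ be any recursively enumerable set. Theorem \ref{mainthm} constructs affine algebraic supergroups $\G$, $\H$ over $\QQ$, and closed embeddings $\iota_\lambda:\H\to\G$ depending polynomially on $\lambda\in\Bbbk$, such that $\G/\iota_\lambda(\H)$ has odd dimension $2$ and
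\[
\G/\iota_\lambda(\H)\ \text{is split}
\iff \G/\iota_\lambda(\H)\ \text{is projected}
\iff \lambda\in S.
\]
For $\Bbbk=\CC$ the same equivalences hold for the associated complex supermanifolds. Taking for $S$ the halting set, we conclude that the splitting problem is undecidable, in the algebraic setting of \cite{MT} as well as in the analytic setting of \cite{V2}. The odd dimension $2$ is the least possible.

Behind this is a universality statement, Theorem \ref{thm:universal}. For every system of linear partial differential equations with polynomial coefficients, there is a quotient $\G/\H$ which is split exactly when the system has a polynomial solution. The proof has two further consequences. Analytic splitting of $\G/\H$ does not imply algebraic splitting (Corollary \ref{cor:analytic}). And the invariants of a linear representation, which by Nagata \cite{Nagata} need not be finitely generated, can contain a finitely generated ideal with undecidable membership problem (Corollary \ref{cor:ideal}).

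\subsection{The method and its sources}\label{intro3}
We pass successively from a Diophantine equation to differential equations, to linear equations over a ring of invariants, to an equivariant map between affine spaces, and to a splitting of $\G/\H$.

The first step, by Euler operators, is classical; see Adler \cite{Adler} and Denef and Lipshitz \cite{DL}. The second uses the counterexample of Daigle and Freudenburg \cite{DF} to Hilbert's fourteenth problem, whose generators and relations were studied by Freudenburg and Kuroda \cite{FK}. Our observation is that one linear equation over this ring encodes a set of generators of the Weyl algebra (Lemma \ref{lem:relation}). In the third step, triangular actions are replaced by affine actions of larger groups. This idea goes back to A'Campo-Neuen \cite{AN}; see also \cite{Tanimoto}, \cite{F}. The last step is a construction with a group of supertranslations (Proposition \ref{prop:key}).

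Sections \ref{sec:preliminaries} and \ref{sec:invariants} prepare the tools, and Section \ref{sec:main} contains the results just described. Apart from standard facts, the only result used without proof is the Davis--Putnam--Robinson--Matiyasevich Theorem, recalled in Section \ref{subsec:main}.

\section{Superschemes and affine actions}\label{sec:preliminaries}

This section supplies two elementary lemmas. In the \emph{holomorphic version} of a statement we take $\Bbbk=\CC$, replace (super)schemes by their analytifications, and allow all maps, sections and unknown functions to be holomorphic. The given groups, actions and coefficients remain algebraic.

\subsection{Superschemes of odd dimension two}\label{subsec:odd_two}
Let $\X$ be a superscheme. Its associated scheme $X$ is defined by the ideal generated by the odd functions. One calls $\X$ \emph{split} if $\O_\X\simeq\wedge_{\O_X}(\mathcal{F})$ for a purely odd, locally free sheaf $\mathcal{F}$. One calls it \emph{projected} if the embedding $X\to\X$ has a retraction.

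Let $X_0$ be a smooth variety, and let $\eps:\E\to\O_{X_0}$ be a surjection of vector bundles. We regard $\eps$ as a function on the total space $\Tot(\E)$, linear on the fibers. With odd coordinates $\theta_1,\theta_2$ on $\mathbb{A}^{0|2}$, define
\begin{equation}\label{eq:X}
\X(\E,\eps)=\{\,\eps=\theta_1\theta_2\,\}\ \subset\ \Tot(\E)\times\mathbb{A}^{0|2}.
\end{equation}

\begin{lemma}\label{lem:odd_two}
The superscheme $\X=\X(\E,\eps)$ is smooth of odd dimension $2$, and the following are equivalent:
\begin{itemize}
\item[(i)] $\X$ is split;
\item[(ii)] $\X$ is projected;
\item[(iii)] $\E$ has a global section $e$ with $\eps(e)=1$.
\end{itemize}
The holomorphic version holds as well.
\end{lemma}

\begin{proof}
The associated scheme is $X=\Tot(\op{Ker}\eps)$. A section $e$ as in (iii) gives the isomorphism
\[
\X\longrightarrow X\times\mathbb{A}^{0|2},\quad
(p,\theta_1,\theta_2)\mapsto(p-\theta_1\theta_2e,\ \theta_1,\theta_2).
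\]
This proves (iii) $\Rightarrow$ (i). It also proves the first assertion, since such sections exist locally. The implication (i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii). Put $Y=\Tot(\E)$. The even part of $\O_\X$ is $\O_Y/(\eps^2)$, so a retraction gives an algebra section $\varrho$ of $\O_Y/(\eps^2)\to\O_X$. The map
\[
\O_Y\to\O_X,\quad f\mapsto \big(f-\varrho(f|_X)\big)/\eps
\]
is a derivation which sends $\eps$ to $1$. It is thus a section of the tangent bundle $T_Y|_X$ on which $d\eps$ takes the value $1$. Restrict it to the zero section $X_0\subset X$. There $T_Y|_{X_0}=T_{X_0}\oplus\E$ and $d\eps=(0,\eps)$, so the second component is the required $e$.

The same argument applies to holomorphic functions.
\end{proof}

\subsection{Affine actions}\label{subsec:affine}
Let $H$ be an affine algebraic group. An \emph{affine $H$-space} is a finite-dimensional vector space $V$ on which $H$ acts through a homomorphism $H\to\Aff(V)=\GL(V)\ltimes V$. The linear parts of the transformations define an $H$-module $\vec{V}$. The action extends to a linear action on $\Bbbk\oplus V$ which preserves the first coordinate, and for which $V=\{1\}\times V$ and $\vec{V}=\{0\}\times V$. Maps between such spaces are polynomial, except in holomorphic versions.

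\begin{lemma}\label{lem:linearize}
Let $H$ be unipotent, $V$ an affine $H$-space, and $Z$ a finite-dimensional $H$-module. Suppose that $H$ acts on $V\times Z$ by
\[
h(v,z)=(hv,\ hz+c(h,v)),
\]
where $c:H\times V\to Z$ is a morphism. Then there are a unipotent group $H'=H\ltimes Q$, an affine $H'$-space $V'$ and a map $\pi:V'\to V\times Z$ with the following property. For every affine $H$-space $M$, on which $Q$ is made to act trivially, composition with $\pi$ is a bijection
\[
\{H\text{-equivariant maps } V\times Z\to M\}\longrightarrow
\{H'\text{-equivariant maps } V'\to M\}.
\]
The holomorphic version holds for the same $H'$, $V'$ and $\pi$.
\end{lemma}

\begin{proof}
Choose $d\ge1$ which bounds the degree of $c$ in $v$. Let $Z_d$ be the space of maps $\zeta:V\to Z$ of degree at most $d$. It is an $H$-module by $(h\zeta)(hv)=h(\zeta(v))$. The given action, applied to the graphs of such maps, defines an affine action $*$ on $Z_d$, namely
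\[
(h*\zeta)(hv)=h(\zeta(v))+c(h,v).
\]
Let $Q$ be the $H$-module $\op{Hom}(\vec{V},Z_{d-1})$, regarded as a vector group. For $q\in Q$ and $v\in V$, define $q_v\in Z_d$ by
\[
q_v(w)=\big(q(w-v)\big)(w).
\]
This is linear in $q$ and affine in $v$, and $h\,q_v=(hq)_{hv}$. Therefore the formulas
\[
h(v,\zeta)=(hv,\ h*\zeta),\qquad q(v,\zeta)=(v,\ \zeta+q_v)
\]
define an affine action of $H'=H\ltimes Q$ on $V'=V\times Z_d$.

Put $\pi(v,\zeta)=(v,\zeta(v))$. This map is $H$-equivariant and $Q$-invariant, and the constant maps $\zeta$ give a section of it. By Taylor expansion at $v$, every element of $Z_d$ which vanishes at $v$ has the form $q_v$. Thus the fibers of $\pi$ are exactly the $Q$-orbits. A $Q$-invariant map on $V'$, polynomial or holomorphic, is therefore the pullback along $\pi$ of its restriction to the section. The assertion follows.
\end{proof}

\begin{rem}\label{rem:parameter}
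Suppose that $c$ depends polynomially on a parameter $\lambda$, while the actions of $H$ on $V$ and on $Z$ do not depend on it. One $d$ then serves for all $\lambda$. Consequently, the group $H'$ and the vector space $V'$ are independent of $\lambda$, and the homomorphism $H'\to\Aff(V')$ is polynomial in $\lambda$.
\end{rem}

\section{Differential equations in a ring of invariants}\label{sec:invariants}

In this section we replace linear differential equations by linear algebraic equations over a ring of invariants.

\subsection{The Daigle--Freudenburg derivation}\label{subsec:DF}
Following \cite{DF}, let
\[
A=\Bbbk[x,s,t,u,v],\qquad
D=x^3\partial_s+s\,\partial_t+t\,\partial_u+x^2\partial_v,\qquad R=\op{Ker}D.
\]
Thus $R$ is the ring of invariants of the $\Ga$-action
\begin{equation}\label{eq:flow}
(x,s,t,u,v)\mapsto
\big(x,\ s+\tau x^3,\ t+\tau s+\tfrac{\tau^2}{2}x^3,\
u+\tau t+\tfrac{\tau^2}{2}s+\tfrac{\tau^3}{6}x^3,\ v+\tau x^2\big).
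\end{equation}
We use the $\ZZ$-grading
\[
\deg x=\deg s=1,\quad \deg t=-1,\quad \deg u=-3,\quad \deg v=0.
\]
Since $D$ has degree $2$, the ring $R=\bigoplus_jR_j$ is graded. A direct computation shows that it contains $x$ and the elements
\begin{align*}
\beta_1&=xv-s,\\
\gamma_0&=s^2-2x^3t,\\
\gamma_1&=\gamma_0v+x^2(3x^3u-st),\\
\delta&=s^3-3x^3st+3x^6u,\\
\omega&=(\delta^2-\gamma_0^3)/x^6=6s^3u-3s^2t^2+8x^3t^3-18x^3stu+9x^6u^2,
\end{align*}
of degrees $1,2,2,3,0$, respectively. For $f\in A$ put
\[
\bar f=f(x,s,0,0,v),\qquad \sigma(f)=f(1,0,0,0,y)\in\Bbbk[y].
\]

\begin{lemma}\label{lem:restriction}
The restriction $f\mapsto\bar f$ has the following properties.
\begin{itemize}
\item[(1)] If $f\in R_1$ and $\varphi=\sigma(f)$, then $\bar f=x\varphi(v)-s\varphi'(v)$. The same holds for an entire function $f$ which is homogeneous of degree $1$ and satisfies $Df=0$.
\item[(2)] An element $f\in R$ satisfies $\bar f=0$ if and only if $f\in\omega R$.
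\end{itemize}
\end{lemma}

\begin{proof}
(1)\ By homogeneity, $\bar f=x\varphi(v)+s\psi(v)$ for some $\psi$. At $s=t=u=0$ the equation $Df=0$ reads $x^3\psi(v)+x^3\varphi'(v)=0$.

(2)\ Clearly $\bar\omega=0$. For the converse, note that $A[x^{-1}]$ is the polynomial ring in $s,\gamma_0,\delta,\beta_1$ over $\Bbbk[x^{\pm1}]$, and that $D=x^3\partial_s$ in these coordinates. Hence
\[
R[x^{-1}]=\Bbbk[x^{\pm1},\gamma_0,\delta,\beta_1].
\]
The restriction sends $\gamma_0,\delta,\beta_1$ to $s^2,s^3,xv-s$. Its kernel on $R[x^{-1}]$ is therefore generated by $\delta^2-\gamma_0^3=x^6\omega$. So $\bar f=0$ implies $x^nf\in\omega A$ for some $n$. As $x$ does not divide $\omega$, we have $f/\omega\in A$, and this element is killed by $D$.
\end{proof}

The existence of invariants $xv^n+\cdots$ is the main point of \cite{DF}. We give a proof which also provides an estimate.

\begin{lemma}\label{lem:beta}
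One can compute elements $\beta_n\in R_1$, $n\in\NN$, with rational coefficients, such that $\sigma(\beta_n)=y^n$. They can be chosen so that on each compact subset of $\CC^5$ we have $|\beta_n|\le n!\,c^{\,n+1}$, with $c$ independent of $n$.
\end{lemma}

\begin{proof}
Let $C=\QQ[x^3,s,t,u]$. This is the symmetric algebra on the span $N$ of $x^3,s,t,u$. The derivation $D$ acts on $N$ by $u\mapsto t\mapsto s\mapsto x^3\mapsto0$. It is thus the raising operator of an irreducible $\mathfrak{sl}_2$-module structure on $N$ whose weights are the degrees. Let $F$ be the lowering operator. Both operators act on each $\op{Sym}^mN$, and $DF$ is invertible on every weight space of positive weight.

We define inductively elements of degree $1$,
\[
e_j=x^{\rho_j}q_j,\qquad 0\le\rho_j\le2,\quad q_j\in\op{Sym}^{m_j}N,\quad \rho_j+3m_j=2j+1.
\]
Let $e_0=x$. Given $e_j$, write $x^2e_j=x^\rho q$, where $0\le\rho\le2$ and $q$ is $q_j$ or $x^3q_j$. The weight of $q$ is $3-\rho\ge1$, so we may put
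\[
e_{j+1}=-x^\rho F(DF)^{-1}q.
\]
Then $De_{j+1}=-x^2e_j$. It follows that
\[
\beta_n=\sum_{j=0}^n\frac{n!}{(n-j)!}\,e_j\,v^{n-j}
\]
belongs to $R_1$. For $n=1$ this is the $\beta_1$ above. The only power of $x$ which could occur as a monomial in $e_j$ is $x^{2j+1}$, and for $j\ge1$ it has the wrong degree. Hence $\sigma(\beta_n)=y^n$.

For the estimate, give $N\ot\CC$ the Hermitian inner product with $F=D^*$ and $\|x^3\|=1$. Give each symmetric power the norm induced from the tensor power. Multiplication by $x^3$ then has norm at most $1$. On a weight space of weight $k\ge1$ we have $DD^*=D^*D+k\ge1$, so $F(DF)^{-1}$ has norm at most $1$, too. Therefore $\|q_j\|\le1$ for all $j$. Since $m_j\le j$, we get $|e_j|\le c^{\,j+1}$ on any given compact set, for a suitable $c$. The estimate for $\beta_n$ follows after enlarging $c$.
\end{proof}

\subsection{The basic relation}\label{subsec:relation}
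Write $\partial=d/dy$, and put
\[
\Lambda_1=y,\qquad \Lambda_2=y\partial^2-\partial,\qquad \Lambda_3=\partial^2.
\]
These operators generate the Weyl algebra, because $\partial=\Lambda_1\Lambda_3-\Lambda_2$.

\begin{lemma}\label{lem:relation}
Let $f_0,\dots,f_3\in R_1$, and put $\varphi_\nu=\sigma(f_\nu)$. The following are equivalent:
\begin{itemize}
\item[(i)] There is an $f_4\in R$ such that
\begin{equation}\label{eq:relation}
x\beta_1f_0-x^2f_1+\gamma_0f_2-\gamma_1f_3=\omega f_4;
\end{equation}
\item[(ii)] $\varphi_\nu=\Lambda_\nu\varphi_0$ for $\nu=1,2,3$.
\end{itemize}
The implication \emph{(i)} $\Rightarrow$ \emph{(ii)} also holds for entire functions killed by $D$, with $f_0,\dots,f_3$ homogeneous of degree $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:restriction} (1), the left side of \eqref{eq:relation} restricts on $t=u=0$ to
\[
x^3(v\varphi_0-\varphi_1)-x^2s\,(v\varphi_0-\varphi_1)'
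+xs^2(\varphi_0'+\varphi_2-v\varphi_3)-s^3(\varphi_2'-v\varphi_3'),
\]
where the $\varphi_\nu$ are evaluated at $v$. This vanishes if and only if
\[
\varphi_1=y\varphi_0,\qquad \varphi_2=y\varphi_3-\varphi_0',\qquad \varphi_2'=y\varphi_3'.
\]
Given the second equation, the third is equivalent to $\varphi_3=\varphi_0''$. So the restriction vanishes exactly when (ii) holds. Now apply Lemma \ref{lem:restriction} (2). The last assertion needs only $\bar\omega=0$.
\end{proof}

\subsection{Differential systems}\label{subsec:systems}
By a \emph{differential system} we mean a finite system of equations
\[
\Sigma:\qquad \sum_j\Delta_{ij}\varphi_j=p_i
\]
for unknown functions $\varphi_j$ of $y=(y_1,\dots,y_r)$. Here the $p_i$ are polynomials, and the $\Delta_{ij}$ are linear differential operators with polynomial coefficients.

An entire function $\varphi=\sum_{n\in\NN^r}c_ny^n$ is \emph{of exponential type zero} if
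\[
\|\varphi\|_c=\sum_n|c_n|\,n!\,c^{|n|}<\infty\quad\text{for all } c>0.
\]
The operators $y_i$ and $\partial/\partial y_i$ preserve this class, and are continuous for the topology defined by these norms. The polynomials are dense in it.

The group $\Ga^r$ acts on $\Bbbk^{5r}$ by $r$ copies of \eqref{eq:flow}, with ring of invariants $R^{\ot r}$. A superscript $[i]$ will indicate the $i$-th copy, and $\sigma$ is extended factorwise. For $\varphi=\sum c_ny^n$ put
\[
\varphi^\sharp=\sum_nc_n\,\beta_{n_1}\ot\dots\ot\beta_{n_r}.
\]
This is linear in $\varphi$, and $\sigma(\varphi^\sharp)=\varphi$. If $\varphi$ is a polynomial, then $\varphi^\sharp\in R_1^{\ot r}$. By Lemma \ref{lem:beta}, $\sharp$ maps the functions of exponential type zero continuously to the $\Ga^r$-invariant entire functions on $\CC^{5r}$.

\begin{prop}\label{prop:systems}
For every differential system $\Sigma$ one can construct a finite linear system
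\begin{equation}\label{eq:linear}
\sum_{j=1}^m a_{ij}f_j=b_i\quad(1\le i\le l),\qquad a_{ij},\,b_i\in R^{\ot r},
\end{equation}
with the following properties.
\begin{itemize}
\item[(1)] It has a solution in $R^{\ot r}$ if and only if $\Sigma$ has a polynomial solution.
\item[(2)] Let $\Bbbk=\CC$. If it has a solution in $\Ga^r$-invariant entire functions, then $\Sigma$ has an entire solution.
\item[(3)] Let $\Bbbk=\CC$. If $\Sigma$ has a solution of exponential type zero, then \eqref{eq:linear} has a solution in $\Ga^r$-invariant entire functions.
\end{itemize}
\end{prop}

\begin{proof}
Write each $\Delta_{ij}$ as a linear combination of words in the operators $\Lambda_\nu^{[k]}$, and introduce new unknowns for the intermediate results. This does not affect solvability in any of the three classes of functions. We may thus assume that $\Sigma$ consists of
\begin{itemize}
\item[(a)] triples of equations $\varphi_{j_\nu}=\Lambda_\nu^{[k]}\varphi_{j_0}$, $\nu=1,2,3$, and
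\item[(b)] equations $\sum_jc_j\varphi_j=p$, with $c_j\in\Bbbk$ and $p$ a polynomial.
\end{itemize}
Take an unknown $f_j$ for each $\varphi_j$. Replace each equation (b) by $\sum_jc_jf_j=p^\sharp$. Replace each triple (a) by
\begin{equation}\label{eq:relation_k}
(x\beta_1)^{[k]}f_{j_0}-(x^2)^{[k]}f_{j_1}+\gamma_0^{[k]}f_{j_2}-\gamma_1^{[k]}f_{j_3}=\omega^{[k]}f_*,
\end{equation}
where $f_*$ is an auxiliary unknown used in this equation only. The result is \eqref{eq:linear}.

Suppose that $\Sigma$ has a polynomial solution, and put $f_j=\varphi_j^\sharp$. The equations coming from (b) hold by linearity. To find $f_*$ in \eqref{eq:relation_k} we may assume, again by linearity, that $\varphi_{j_0}$ is a monomial. Lemma \ref{lem:relation}, applied in the $k$-th tensor factor, then provides $f_*$.

For a solution of exponential type zero we use the same formula for $f_j$. Approximating $\varphi_{j_0}$ by polynomials, we see that the left side of \eqref{eq:relation_k} is a locally uniform limit of multiples of $\omega^{[k]}$. Principal ideals of the ring of entire functions are closed. So $f_*$ exists as an entire function, and it is invariant because it is a quotient of invariants. This proves (3), and the ``if'' part of (1).

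Conversely, suppose that \eqref{eq:linear} has an invariant solution, polynomial or entire. Replace each $f_j$ by its homogeneous component of multidegree $(1,\dots,1)$. Replace the $f_*$ in \eqref{eq:relation_k} by its component of degree $3$ in the $k$-th factor and of degree $1$ in the others. For entire functions these components are defined by integration over $(S^1)^r$. They are invariant since the $D^{[k]}$ are homogeneous, and they solve \eqref{eq:linear} since its equations are homogeneous.

Put $\varphi_j=\sigma(f_j)$. Applying $\sigma$ gives the equations (b). In \eqref{eq:relation_k}, substitute $(1,0,0,0,y_i)$ in the $i$-th factor for all $i\ne k$. Lemma \ref{lem:relation} then gives (a). This proves (2), and the ``only if'' part of (1).
\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

We now turn the linear system \eqref{eq:linear} into a quotient of supergroups.

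\subsection{The key construction of quotients}\label{subsec:key}
Let $E$ be a finite-dimensional vector space. Define an affine algebraic supergroup $\U$ as follows. For a super-commutative superalgebra $\T=\T_0\oplus\T_1$, let
\begin{gather*}
\U(\T)=(\wedge^2E\ot\T_0)\times(E\ot\T_1)\times(E\ot\T_1),\\
(w,\xi,\eta)(w',\xi',\eta')=(w+w'+\xi\wedge\eta',\ \xi+\xi',\ \eta+\eta'),
\end{gather*}
where $(e\ot a)\wedge(e'\ot b)=(e\wedge e')\ot ab$. This is a group law since $\xi\wedge\eta'$ is biadditive, and $\GL(E)$ acts on $\U$ by automorphisms. Given a second vector space $V$, put
\begin{equation}\label{eq:G}
\Gamma=\Aff(V)\times\GL(E),\qquad \G=\Gamma\ltimes\U,
\end{equation}
where $\Aff(V)$ acts trivially on $\U$. The supergroup $\G$ is connected, and it depends only on $\dim V$ and $\dim E$.

Now let $J$ be a unipotent group, and let $V$ and $M$ be affine $J$-spaces, with $J$ acting faithfully on $M$. Let $E=\Bbbk\oplus M$ be the $J$-module of Section \ref{subsec:affine}, and $\eps:E\to\Bbbk$ its first coordinate. Thus $M=\eps^{-1}(1)$ and $\vec{M}=\op{Ker}\eps$. The two actions give a closed embedding $J\to\Gamma$. Let $\K\subset\U$ be the $J$-stable closed sub-supergroup given by
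\[
\K(\T)=(\wedge^2\vec{M}\ot\T_0)\times(\vec{M}\ot\T_1)\times(\vec{M}\ot\T_1),
\]
and put
\begin{equation}\label{eq:H}
\H=J\ltimes\K\ \subset\ \G.
\end{equation}
The algebraic group associated with $\H$ is unipotent.

\begin{prop}\label{prop:key}
The quotient $\G/\H$ is smooth of odd dimension $2$, and the following are equivalent:
\begin{itemize}
\item[(i)] $\G/\H$ is split;
\item[(ii)] $\G/\H$ is projected;
\item[(iii)] There is a $J$-equivariant map $V\to M$.
\end{itemize}
The holomorphic version holds as well.
\end{prop}

\begin{proof}
We first identify the quotient, and then apply Lemma \ref{lem:odd_two}.

\emph{The quotient.} Let $\Y$ be the affine superscheme with
\[
\Y(\T)=\{\,(p,\theta_1,\theta_2)\in(E\ot\T_0)\times\T_1\times\T_1\mid\eps(p)=\theta_1\theta_2\,\}.
\]
The group $J$ acts on it through $p$. Define $\kappa:\wedge^2E\to\vec{M}$ by
\[
\kappa(e\wedge e')=\eps(e)e'-\eps(e')e.
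\]
This map is $J$-equivariant, with kernel $\wedge^2\vec{M}$. We obtain a $J$-equivariant morphism
\[
\mu:\U\to\Y,\qquad \mu(w,\xi,\eta)=\big(\eps(\xi)\eta-\kappa(w),\ \eps(\xi),\ \eps(\eta)\big).
\]
If $\eps(\xi')=\eps(\eta')=0$, then $\kappa(\xi\wedge\eta')=\eps(\xi)\eta'$. Right multiplication by such a $(w',\xi',\eta')$ therefore changes $\mu$ only by subtracting $\kappa(w')$ from its first entry. It follows that two points of $\U(\T)$ have the same image exactly when they lie in the same left coset of $\K(\T)$. Moreover, for any $e\in M$ the formula
\[
(p,\theta_1,\theta_2)\mapsto(-e\wedge p,\ e\ot\theta_1,\ e\ot\theta_2)
\]
defines a section of $\mu$. Thus $\U(\T)/\K(\T)=\Y(\T)$ for every $\T$.

Consequently, $gn\mapsto(g,\mu(n))$ identifies $\G(\T)/\H(\T)$ with the set of $J(\T)$-orbits in $\Gamma(\T)\times\Y(\T)$, for the action $(g,z)h=(gh,h^{-1}z)$. The faisceau $\G\tilde{/}\H$ is therefore the associated bundle $\Gamma\times^J\Y$. Let $\E$ be the vector bundle $\Gamma\times^JE$ on the smooth variety $\Gamma/J$. The form $\eps$ induces a surjection $\E\to\O_{\Gamma/J}$, and comparison with \eqref{eq:X} gives
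\begin{equation}\label{eq:quotient}
\G/\H\simeq\X(\E,\eps).
\end{equation}

\emph{The sections.} By Lemma \ref{lem:odd_two}, each of (i), (ii) is equivalent to the existence of a section of $\E$ on which $\eps$ is $1$. Such a section is a morphism $f:\Gamma\to E$ with
\begin{equation}\label{eq:section}
f(gh)=h^{-1}f(g)\quad(h\in J),\qquad \eps\circ f=1.
\end{equation}
Let $L=\GL(V)\times\GL(E)\subset\Gamma$. This reductive group acts on $\Bbbk[\Gamma]$ by left translations. Its Reynolds operator commutes with right translations and fixes the constants. Applied to the components of $f$, it turns a solution of \eqref{eq:section} into a left $L$-invariant solution.

The map $\Gamma\to V$, $g\mapsto g^{-1}(0)$, identifies $L\backslash\Gamma$ with $V$. It takes right multiplication by $h$ to the action of $h^{-1}$. The $L$-invariant solutions of \eqref{eq:section} are thus precisely the $J$-equivariant maps $V\to M$.

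For a holomorphic $f$, integrate its left translates over a maximal compact subgroup of $L$. The result solves \eqref{eq:section} and is invariant under that subgroup. Being holomorphic, it is invariant under $L$. The rest is unchanged.
\end{proof}

\begin{lemma}\label{lem:maps}
For every linear system \eqref{eq:linear} there are a unipotent group $J$ and affine $J$-spaces $V$, $M$, with $J$ faithful on $M$, such that the system has a $\Ga^r$-invariant solution if and only if there is a $J$-equivariant map $V\to M$. The holomorphic version holds for the same $J$, $V$ and $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, the $\Ga^r$-action on $\Bbbk^{5r}=\Bbbk^r\times\Bbbk^{4r}$ has the form required in Lemma \ref{lem:linearize}, the first factor carrying the coordinates $x^{[i]}$. Applying that lemma with trivial target $\Bbbk$, we get a unipotent group $J_1$ and an affine $J_1$-space $V_1$ with
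\begin{equation}\label{eq:V1}
\Bbbk[V_1]^{J_1}=R^{\ot r}.
\end{equation}
The invariant entire functions are identified in the same way. From now on we regard $a_{ij}$ and $b_i$ as functions on $V_1$.

Let $J_2=J_1\times\Ga^{m+1}\times\Ga^l$. Let its element $(h,p,q)$ act on $V_1\times\Bbbk^{m+1}$ by $v\mapsto hv$ and
\[
z_0\mapsto z_0+p_0-\sum_iq_ib_i(v),\qquad
z_j\mapsto z_j+p_j+\sum_iq_ia_{ij}(v)\quad(1\le j\le m).
\]
This is an action because the coefficients are $J_1$-invariant. Let the same element act affinely on $M_0=\Bbbk^{m+1}$ by
\[
w_0\mapsto w_0+p_0+\sum_{j=1}^mp_jw_j,\qquad w_j\mapsto w_j\quad(1\le j\le m).
\]

Let $(\Phi_0,\dots,\Phi_m):V_1\times\Bbbk^{m+1}\to M_0$ be equivariant. For $j\ge1$ the function $\Phi_j$ is $J_2$-invariant, so it is a $J_1$-invariant function $f_j(v)$. Equivariance for $p$ shows that
\[
\Phi_0-z_0-\sum_{j=1}^mz_jf_j(v)
\]
depends on $v$ only. Equivariance for $q$ now says that $\sum_ja_{ij}f_j=b_i$ for every $i$. Conversely, an invariant solution $(f_j)$ gives the equivariant map
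\[
\Big(z_0+\sum_{j=1}^mz_jf_j,\ f_1,\dots,f_m\Big).
\]

Apply Lemma \ref{lem:linearize} to the $J_2$-action on $V_1\times\Bbbk^{m+1}$, and call the resulting group and affine space $J$ and $V$. Finally, let $M$ be the product of $M_0$ with a faithful $J$-module. An equivariant map to $M$ exists if and only if one to $M_0$ does, since the second component can be taken to be zero. All these steps apply to holomorphic maps, too.
\end{proof}

\subsection{The main theorem}\label{subsec:main}
Proposition \ref{prop:systems}, Lemma \ref{lem:maps} and Proposition \ref{prop:key} together give the following.

\begin{theorem}\label{thm:universal}
For every differential system $\Sigma$ there is a pair $\G\supset\H$ as in \eqref{eq:G}, \eqref{eq:H}, with $\G/\H$ of odd dimension $2$, for which the following are equivalent:
\begin{itemize}
\item[(i)] $\G/\H$ is split;
\item[(ii)] $\G/\H$ is projected;
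\item[(iii)] $\Sigma$ has a polynomial solution.
\end{itemize}
Suppose $\Bbbk=\CC$. If $(\G/\H)^{\mathrm{an}}$ is projected, then $\Sigma$ has an entire solution. If $\Sigma$ has a solution of exponential type zero, then $(\G/\H)^{\mathrm{an}}$ is split.
\end{theorem}

The Davis--Putnam--Robinson--Matiyasevich Theorem \cite{Mat} states that for every recursively enumerable set $S\subset\NN$ there is a polynomial $P$ with integer coefficients such that
\begin{equation}\label{eq:DPRM}
S=\{\,n_1\in\NN\mid P(n_1,\dots,n_r)=0\ \text{for some}\ n_2,\dots,n_r\in\NN\,\}.
\end{equation}

\begin{theorem}\label{mainthm}
Let $S\subset\NN$ be recursively enumerable. There are connected affine algebraic supergroups $\G$, $\H$ over $\QQ$, and a family of closed embeddings of supergroups $\iota_\lambda:\H\to\G$ defined over $\QQ[\lambda]$, with the following property. For every field $\Bbbk$ of characteristic zero and every $\lambda\in\Bbbk$, the quotient
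\[
\X_\lambda=\G_\Bbbk/\iota_\lambda(\H_\Bbbk)
\]
has odd dimension $2$, and the following are equivalent:
\begin{itemize}
\item[(i)] $\X_\lambda$ is split;
\item[(ii)] $\X_\lambda$ is projected;
\item[(iii)] $\lambda\in S$.
\end{itemize}
If $\Bbbk=\CC$, these are also equivalent to each of:
\begin{itemize}
\item[(iv)] The complex homogeneous supermanifold $\X_\lambda^{\mathrm{an}}$ is split;
\item[(v)] $\X_\lambda^{\mathrm{an}}$ is projected.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $P$ as in \eqref{eq:DPRM}, and put $\vartheta_i=y_i\,\partial/\partial y_i$. Let $\Sigma_\lambda$ be the system
\[
P(\vartheta_1,\dots,\vartheta_r)\varphi=0,\qquad
\vartheta_1\varphi-\lambda\varphi=0,\qquad
\varphi-\sum_{i=1}^r(y_i-1)\psi_i=1
\]
in the unknowns $\varphi,\psi_1,\dots,\psi_r$. Let $\X_\lambda$ be the quotient attached to it by Theorem \ref{thm:universal}.

\emph{The equivalences.} Suppose $\lambda\in S$, and choose $n\in\NN^r$ with $n_1=\lambda$ and $P(n)=0$. Since $\vartheta_iy^n=n_iy^n$, the monomial $\varphi=y^n$ satisfies the first two equations. It takes the value $1$ at $(1,\dots,1)$, so the third equation holds for suitable polynomials $\psi_i$. Thus (iii) implies (i), and hence all the other conditions.

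Suppose that (ii) or (v) holds. Then $\Sigma_\lambda$ has a polynomial or entire solution. By the third equation $\varphi\ne0$. Let $y^n$ be a monomial which occurs in its Taylor series. The first two equations give $P(n)=0$ and $n_1=\lambda$. Hence $\lambda\in S$.

\emph{The family.} It remains to follow $\lambda$ through the constructions, all of which can be carried out over $\QQ[\lambda]$. In the proof of Proposition \ref{prop:systems}, $\lambda$ occurs only as a coefficient in one equation of type (b). So the size of \eqref{eq:linear} is independent of $\lambda$, and its coefficients are polynomial in $\lambda$.

In the proof of Lemma \ref{lem:maps}, the groups $J_1$, $J_2$ and their actions on $V_1$, $M_0$ do not involve these coefficients. By Remark \ref{rem:parameter}, the group $J$, the affine $J$-space $M$ and the vector space $V$ are therefore independent of $\lambda$, while $J\to\Aff(V)$ is polynomial in $\lambda$. Thus the supergroups \eqref{eq:G} and \eqref{eq:H} are fixed. Only the embedding of $\H$ into $\G$ varies, and it does so polynomially.
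\end{proof}

\subsection{Some consequences}\label{subsec:consequences}
The split locus of an algebraic family of quotients can thus be, for example, the set of prime numbers. Choosing $S$ to be non-recursive, we obtain the negative solution of the splitting problem.

\begin{corollary}\label{cor:undecidable}
There is a connected affine algebraic supergroup $\G$ over $\QQ$ for which no algorithm decides, from defining equations over $\QQ$ of a closed sub-supergroup $\H$, whether $\G/\H$ is split. This remains true if only quotients of odd dimension $2$ are considered. The same holds for projectedness, and for both properties of $(\G/\H)^{\mathrm{an}}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{mainthm} to a recursively enumerable, non-recursive set $S$. For $n\in\NN$, equations of $\iota_n(\H)$ can be computed from $n$. Any such algorithm would therefore decide membership in $S$.
\end{proof}

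Algebraic splitting implies analytic splitting, as is noted in \cite[Remark 4.20]{MT}. The converse fails even for quotients.

\begin{corollary}\label{cor:analytic}
There is a pair $\G\supset\H$ over $\CC$ such that $(\G/\H)^{\mathrm{an}}$ is split, whereas $\G/\H$ is not projected.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:universal} to the system
\[
y\varphi''+\varphi'-\varphi=0,\qquad \varphi-y\psi=1.
\]
Its only power series solution is $\varphi=\sum_ny^n/(n!)^2$, $\psi=(\varphi-1)/y$. This solution is of exponential type zero, and it is not polynomial.
\end{proof}

The last consequence belongs to classical invariant theory.

\begin{corollary}\label{cor:ideal}
There is a finite-dimensional linear representation $W$ of a unipotent group $J_1$ over $\QQ$, and a finitely generated ideal $I\subset\QQ[W]^{J_1}$, such that no algorithm decides whether a given invariant belongs to $I$.
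\end{corollary}

\begin{proof}
Let $S$ be recursively enumerable and non-recursive, with $P$ as in \eqref{eq:DPRM}. For $n\in\NN$ consider the system
\[
P(\vartheta_1,\dots,\vartheta_r)\varphi=0,\qquad
\varphi-\sum_{i=2}^r(y_i-1)\psi_i=y_1^n.
\]
If $n\in S$, a monomial $\varphi$ gives a solution, as before. Conversely, a polynomial solution has $\varphi(y_1,1,\dots,1)=y_1^n$. It then contains a monomial whose first exponent is $n$, and so $n\in S$. In the corresponding system \eqref{eq:linear}, the $a_{ij}$ are independent of $n$ and the $b_i$ are computable from $n$.

Take $J_1$ and $V_1$ as in \eqref{eq:V1}. Let $W=(\QQ\oplus V_1)\oplus\QQ^l$, with the linear action of Section \ref{subsec:affine} on the first summand and the trivial action on the second. Write $w$ for the first coordinate, and $\tau_1,\dots,\tau_l$ for the last $l$ coordinates. Restriction to $w=1$ gives
\[
\QQ[W]^{J_1}/(w-1)\simeq R^{\ot r}[\tau_1,\dots,\tau_l].
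\]
Indeed, invariants lift by homogenization, and an invariant divisible by $w-1$ has an invariant quotient.

Let $I$ be generated by $w-1$ and by lifts of $\sum_ia_{ij}\tau_i$, $1\le j\le m$. Comparing the terms which are linear in the $\tau_i$, we see that a lift of $\sum_ib_i\tau_i$ lies in $I$ if and only if \eqref{eq:linear} is solvable in $R^{\ot r}$. This happens if and only if $n\in S$.
\end{proof}

\subsection{The work of Koszul and Vishnyakova}\label{subsec:known}
We end by placing the theorem among the known positive results; nothing here was used above.

A smooth superscheme of odd dimension at most $1$ is split, since the product of any two odd functions on it is zero. An affine quotient $\G/\H$ is split by \cite[Corollary 4.14]{MT}. Our examples lie just beyond these two cases. Their odd dimension is $2$, and their associated schemes are quasi-affine, being quotients by unipotent groups.

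Koszul \cite[Lemma 1.1]{Koszul} observed that splitting amounts to the existence of an even vector field which acts by the scalar $j$ on $\mathcal{I}^j/\mathcal{I}^{j+1}$ for all $j$. Here $\mathcal{I}$ is the ideal generated by the odd functions. Vishnyakova \cite{V2} studied invariant fields of this kind on $\G/\H$. Koszul's condition is an inhomogeneous linear one, and in two cases its unknown ranges over a finite-dimensional space. Let $G\supset H$ be the algebraic groups associated with $\G\supset\H$. If $G/H$ is complete, the space of all vector fields is finite-dimensional. If $G$ is reductive, averaging reduces the question to the $G$-invariant fields, which again form a finite-dimensional space. Theorem \ref{mainthm} shows that for general pairs there is no computable reduction to finite-dimensional linear algebra.

The quotients of \cite{MZ}, \cite{MT} exist in every characteristic other than $2$, whereas our result is confined to characteristic zero. This hypothesis is used in Lemma \ref{lem:beta}, in the averaging in Proposition \ref{prop:key}, and in reading integers off the Euler operators. We do not know whether the splitting problem is decidable in odd characteristic.

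\end{document}
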